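\documentclass{webofc}
\usepackage[varg]{txfonts}
\usepackage{bm}
\usepackage{braket}

\begin{document}
\title{Optimal bounds on compositeness with exact correction terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
The weak-binding relation connects the compositeness $X$ of a bound state with its radius $R$ and the scattering length $a_{0}$, up to correction terms which are usually estimated by dimensional analysis. We replace this estimate by proved inequalities. For any interaction of range $R_{\rm int}<a_{0}$ with one bound state, we show that $a_{0}\leq 2RX/(1+X)+R_{\rm int}$, however large the effective range is. We then determine the interval of $X$ allowed by any finite number of effective range parameters, and prove that it cannot be narrowed. Its upper boundary is always unity, but a nontrivial upper bound follows when the vertex function has a definite sign. The lower bound is extended to potential tails and to systems with deeper bound states. With the one-pion-exchange and van der Waals tails and an arbitrary inner interaction, we obtain $X\geq0.80$ for the deuteron and $X\geq0.95$ for the ${}^{4}$He dimer.
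}
\maketitle

\section{Introduction}
\label{intro}
Many candidates for exotic hadrons, beginning with the $X(3872)$~\cite{Belle}, lie close to a two-hadron threshold. Such a state may be a hadronic molecule, a compact state, or a mixture of the two. The weight of the molecular component in the normalized bound state $\ket{\Psi}$ is called the compositeness $X$~\cite{Review}.

For a shallow $s$-wave state, $X$ is related to the scattering length $a_{0}$ by the weak-binding relation~\cite{Weinberg,Kamiya}
\begin{align}
a_{0}=R\left\{\frac{2X}{1+X}+\mathcal{O}\left(\frac{R_{\rm typ}}{R}\right)\right\},\qquad R=\frac{1}{\sqrt{2\mu B}},
\label{eq:wbr}
\end{align}
with the binding energy $B$ and the reduced mass $\mu$. Kamiya and Hyodo~\cite{Kamiya} replaced the correction terms by $\pm R_{\rm typ}/R$, taking for $R_{\rm typ}$ the interaction range $R_{\rm int}$. Kinugawa and Hyodo~\cite{KH1,KH2} enlarged this scale to $R_{\rm typ}=\max\{R_{\rm int},|r_{e}|,|P_{s}|/R^{2},\dots\}$, where $r_{e}$ and $P_{s}$ are the effective range and the shape parameter, and proposed the band
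\begin{align}
\max\left\{\frac{a_{0}-R_{\rm typ}}{2R-a_{0}+R_{\rm typ}},0\right\}\leq X\leq
\min\left\{\frac{a_{0}+R_{\rm typ}}{2R-a_{0}-R_{\rm typ}},1\right\}.
\label{eq:old}
\end{align}
This band has been tested in models. However, the unit coefficient of the correction terms is an assumption, and nothing is obtained for $R_{\rm typ}>R$.

Other treatments of the range correction neglect the nonpole term of the Low equation~\cite{Li}, adopt a separable potential~\cite{Song}, or construct a likelihood estimator~\cite{Albaladejo}. Recent works address the Coulomb force~\cite{Coulomb} and $p$ waves~\cite{Chen}. Closest to our approach, Bruns~\cite{Bruns} related the pole residue of the amplitude to the probability of finding the constituents outside a finite-range potential. The residue, however, requires an analytic continuation of the amplitude, whose error must itself be controlled.

Here we bound this probability directly by the threshold parameters, for an arbitrary inner interaction. This proves the lower boundary of Eq.~\eqref{eq:old} with $R_{\rm typ}$ reduced to $R_{\rm int}$ [Eq.~\eqref{eq:main}], and leads to stronger bounds which are optimal at every order of the effective range expansion [Eq.~\eqref{eq:optimal}]. We also derive an upper bound [Eq.~\eqref{eq:twosided}], and explicit corrections for potential tails and deeper states [Eqs.~\eqref{eq:tail} and \eqref{eq:deep}]. The tools are classical: Wigner's $R$ function~\cite{Wigner,Lane}, the Pad\'e bounds for Stieltjes functions~\cite{Baker}, and the minimum principle for the scattering length~\cite{Spruch}. To our knowledge, they have not been used to determine the allowed values of $X$.

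\section{Bounds on compositeness with exact correction terms}
\label{sec:bounds}
\subsection{Definition of interaction range}
\label{subsec:setup}
We measure lengths in units of $R$ and energies in units of $B$. The energy is then $z=k^{2}$, and the bound state is at $z=-1$. We define
\begin{align}
\xi=\frac{R_{\rm int}}{R},\qquad \alpha=\frac{a_{0}-R_{\rm int}}{R}.
\end{align}
A state consists of the reduced radial wavefunction $u(r)$ of the molecular channel and of other components, such as bare states and closed channels. We call $u(r)$ for $r>\xi$ the outer part, and everything else the inner part $\psi_{\rm in}$. For the bound state,
\begin{align}
X=\int_{0}^{\infty}|u|^{2}dr\ \geq\ P\equiv\int_{\xi}^{\infty}|u|^{2}dr .
\label{eq:XP}
\end{align}
The Hamiltonian $H$ is self-adjoint and bounded below, in a space of positive norm. We assume the following.
\begin{itemize}
\item[(A)] On molecular wavefunctions supported in $r>\xi$, $H$ acts as $-d^{2}/dr^{2}$. The thresholds of all other channels lie above $z=0$.
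\item[(B)] $\ket{\Psi}$ is the only bound state with its quantum numbers, and $R_{\rm int}<a_{0}<\infty$.
\end{itemize}
The inner interaction may be nonlocal and arbitrarily strong. Energy-dependent potentials obtained by eliminating the other components are included. We do not assume that $\xi$ is small. Both conditions are relaxed in Sec.~\ref{subsec:tail}.

\subsection{Exact form of correction terms}
\label{subsec:exact}
Let $\psi_{z}$ be the regular solution at energy $z$. Its outer part is $u_{z}\propto\cos kr+K\sin(kr)/k$, with $K=k\cot\delta=-1/a_{0}+r_{e}z/2+\cdots$. We consider
\begin{align}
L(z)\equiv-\frac{u_{z}'(\xi)}{u_{z}(\xi)}=\frac{k\sin k\xi-K\cos k\xi}{\cos k\xi+K\sin(k\xi)/k},\qquad L(0)=\frac{1}{\alpha}.
\label{eq:L}
\end{align}
Green's identity for the inner part gives
\begin{align}
{\rm Im}\,L(z)={\rm Im}\,z\ \frac{\|\psi_{z,{\rm in}}\|^{2}}{|u_{z}(\xi)|^{2}} .
\label{eq:green}
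\end{align}
As is well known in $R$-matrix theory~\cite{Wigner,Lane}, $L$ is analytic for ${\rm Im}\,z>0$, and is real and meromorphic below the first inelastic threshold. By Eq.~\eqref{eq:green}, it has the Herglotz representation
\begin{align}
L(z)=c+\beta z+\int d\omega(t)\left(\frac{1}{t-z}-\frac{t}{1+t^{2}}\right),
\label{eq:herglotz}
\end{align}
with real $c$, $\beta\geq0$, and a positive measure $\omega$ such that $\int d\omega/(1+t^{2})<\infty$.

We first show that $L$ has no pole at $z<0$. Every zero of $D(z)=L(z)-\sqrt{-z}$ at $z<0$ gives a bound state. The function $D$ increases strictly between poles, jumps from $+\infty$ to $-\infty$ at each pole, and satisfies $D(0)=1/\alpha>0$. Suppose that there is a negative pole, and take the highest one. Then $D$ has a zero between this pole and the threshold. It has another zero below the pole, because it tends to $-\infty$ either at the next pole or as $z\to-\infty$. This contradicts (B). Hence $D$ increases continuously from $-\infty$ to $1/\alpha$, and its zero must be $z=-1$, so that $L(-1)=1$.

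Since $L$ is also regular at $z=0$, the measure $\omega$ is supported in $t\geq1/s_{*}$ for some finite $s_{*}>0$. Subtracting Eq.~\eqref{eq:herglotz} at $z=-1$ and setting $s=1/t$, we find
\begin{align}
\frac{L(z)-1}{z+1}=\int_{[0,s_{*}]}\frac{d\sigma(s)}{1-sz}=\sum_{j\geq0}m_{j}z^{j},\qquad m_{j}=\int s^{j}d\sigma .
\label{eq:sigma}
\end{align}
The finite positive measure $\sigma$ consists of $d\omega/[t(t+1)]$ and the weight $\beta$ at $s=0$. Equation~\eqref{eq:L} can be solved for $K$, so the moments $m_{0},\dots,m_{n}$ and the first $n+1$ effective range parameters determine each other. In particular,
\begin{align}
m_{0}=\frac{1}{\alpha}-1,\qquad
m_{1}=\frac{(1-\alpha)^{3}+a_{0}^{3}-1-\frac{3}{2}a_{0}^{2}r_{e}}{3\alpha^{2}},
\label{eq:moments}
\end{align}
and $m_{2}$ involves $P_{s}$.

The outer part of the bound state is $u(\xi)e^{\xi-r}$, so $P=|u(\xi)|^{2}/2$. The limit $z\to-1$ of Eq.~\eqref{eq:green} gives $1-P=|u(\xi)|^{2}L'(-1)$. Therefore
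\begin{align}
P=\frac{1}{1+2N},\qquad N=L'(-1)=\int\frac{d\sigma}{1+s}.
\label{eq:N}
\end{align}
Combining this with $1/\alpha=1+m_{0}$, we obtain an exact form of the weak-binding relation:
\begin{align}
\frac{R}{a_{0}-R_{\rm int}}=\frac{1+P}{2P}+\int\frac{s\,d\sigma}{1+s}.
\label{eq:exact}
\end{align}
The last term is nonnegative, and $P\leq X$. Thus every system with (A) and (B) satisfies
\begin{align}
a_{0}\leq R\,\frac{2X}{1+X}+R_{\rm int},\qquad
X\geq P\geq P_{0}\equiv\frac{a_{0}-R_{\rm int}}{2R-a_{0}+R_{\rm int}} .
\label{eq:main}
\end{align}
The lower boundary estimated in Ref.~\cite{Kamiya} is therefore a strict bound, and it need not be weakened when $|r_{e}|$ or $|P_{s}|$ is large.

The positivity of the moments also tests the assumed range. The condition $m_{0}\geq0$ reads $R_{\rm int}\geq a_{0}-R$. Together with $m_{1}\geq0$, it implies the Wigner bound on $r_{e}$~\cite{Causality}, which is the weaker condition $m_{0}+m_{1}\geq0$.

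\subsection{Optimal uncertainty band}
\label{subsec:optimal}
We now include the higher effective range parameters, using the variational form of the Pad\'e bounds~\cite{Baker}. For $i=0,1$ and a real polynomial $p$,
\begin{align}
\int\frac{s^{i}d\sigma}{1+s}=\int s^{i}\left[2p-(1+s)p^{2}\right]d\sigma+\int\frac{s^{i}q^{2}}{1+s}\,d\sigma,\qquad q=1-(1+s)p .
\label{eq:square}
\end{align}
Let $S^{(i)}_{l}$ be the maximum of the first term on the right over $\deg p<l$, with $S^{(i)}_{0}=0$. It depends only on the moments up to $m_{2l-1+i}$. Here $q$ runs over all polynomials with $\deg q\leq l$ and $q(-1)=1$. The last term is nonnegative, so $S^{(0)}_{l}\leq N\leq m_{0}-S^{(1)}_{l}$. With
\begin{align}
P_{2l}=\frac{1}{1+2m_{0}-2S^{(1)}_{l}},\qquad P_{2l-1}=\frac{1}{1+2S^{(0)}_{l}},
\end{align}
we have
\begin{align}
P_{0}\leq P_{2}\leq\cdots\leq P\leq\cdots\leq P_{3}\leq P_{1}.
\label{eq:chain}
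\end{align}
The bound $P_{n}$ uses the first $n+1$ effective range parameters. Those which use $r_{e}$ and $P_{s}$ are
\begin{align}
P_{1}=\left[1+\frac{2m_{0}^{2}}{m_{0}+m_{1}}\right]^{-1},\qquad
P_{2}=\left[1+2m_{0}-\frac{2m_{1}^{2}}{m_{1}+m_{2}}\right]^{-1},
\label{eq:P12}
\end{align}
where $0/0$ is read as zero. Note that $P_{2}>P_{0}$ whenever $m_{1}>0$.

The choice $q=[(s_{*}-2s)/(s_{*}+2)]^{l}$ in Eq.~\eqref{eq:square} gives
\begin{align}
|P-P_{2l-1+i}|\leq2m_{i}\left(\frac{s_{*}}{2+s_{*}}\right)^{2l}.
\label{eq:rate}
\end{align}
The bounds thus converge geometrically, even if the effective range expansion diverges at the bound state pole.

Next we show that these bounds are saturated. This takes three steps.

\textit{(i) Realization of a measure.} Let $\sigma$ have weights $w_{j}>0$ at finitely many points $s_{j}\geq0$, and put $\nu_{j}=\sqrt{w_{j}(1+s_{j})}$. We introduce orthonormal inner states $\ket{j}$ with amplitudes $c_{j}$, and define $H$ by the quadratic form
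\begin{align}
\int_{\xi}^{\infty}|u'|^{2}dr-(1+m_{0})|u(\xi)|^{2}+\sum_{j}\frac{|c_{j}-\nu_{j}u(\xi)|^{2}}{s_{j}} .
\label{eq:model}
\end{align}
A term with $s_{j}=0$ is replaced by the constraint $c_{j}=\nu_{j}u(\xi)$. The form is densely defined, closed, and bounded below, so it defines a self-adjoint operator. All remaining inner states are decoupled and given positive energies. The Schr\"odinger equation yields $c_{j}=\nu_{j}u(\xi)/(1-s_{j}z)$ and
\begin{align}
L(z)=1+m_{0}+z\sum_{j}\frac{\nu_{j}^{2}}{1-s_{j}z}=1+(z+1)\sum_{j}\frac{w_{j}}{1-s_{j}z},
\end{align}
which is Eq.~\eqref{eq:sigma}. A state of negative energy must have $u(\xi)\neq0$, and $D$ vanishes only at $z=-1$. Hence (A) and (B) hold.

\textit{(ii) Rotation of the inner states.} We take $\ket{j}=\cos\theta\ket{b_{j}}+\sin\theta\ket{e_{j}}$, with orthonormal bare states $\ket{b_{j}}$ and orthonormal molecular wavefunctions $\ket{e_{j}}$ supported in $r<\xi$. The phase shift, $B$, and $P$ do not depend on $\theta$, while
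\begin{align}
X=P+(1-P)\sin^{2}\theta
\end{align}
covers $[P,1]$. This is an instance of the known representation dependence of the compositeness~\cite{Nagahiro}.

\textit{(iii) Extremal measures.} We use Gauss quadrature~\cite{Szego}: for a positive measure with more than $l$ points of support, there is a positive measure on $l$ points inside the convex hull of the support which has the same moments up to degree $2l-1$.

Apply this to $s\,d\sigma$, and call the points $s_{j}>0$ and the weights $s_{j}w_{j}$. Let $\Pi(s)=\prod_{j=1}^{l}(1-s/s_{j})$. The quadrature is exact for the polynomial $(1-\Pi^{2})/s$, so
\begin{align}
w_{0}\equiv m_{0}-\sum_{j=1}^{l}w_{j}=\int\Pi^{2}d\sigma>0 .
\end{align}
The measure $\tilde\sigma$ with weights $w_{0},\dots,w_{l}$ at $0,s_{1},\dots,s_{l}$ has the moments $m_{0},\dots,m_{2l}$. For this measure, the last term of Eq.~\eqref{eq:square} with $i=1$ vanishes for $q=\Pi/\Pi(-1)$. It therefore has $P=P_{2l}$. If $s\,d\sigma$ has at most $l$ points of support, the same choice of $q$ shows that $\sigma$ itself has $P=P_{2l}$. In the same way, the quadrature of $\sigma$ with $i=0$ attains $P=P_{2l-1}$.

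Suppose now that $m_{2l+1}$ is also prescribed. The measure $\tilde\sigma$ falls short of it by $\Delta=\int s\prod_{j}(s-s_{j})^{2}d\sigma>0$. We add the weight $\Delta\epsilon^{2l+1}$ at $s=1/\epsilon$, and readjust $(w_{0},w_{j},s_{j},\Delta)$ so that
\begin{align}
w_{0}\delta_{h0}+\sum_{j=1}^{l}w_{j}s_{j}^{h}+\Delta\epsilon^{2l+1-h}=m_{h},\qquad h=0,\dots,2l+1 .
\end{align}
These equations hold at $\epsilon=0$. There the Jacobian is, up to a sign, $\prod_{j\geq1}w_{j}$ times a confluent Vandermonde determinant with distinct nodes, and is nonzero. The implicit function theorem gives a solution with positive weights for small $\epsilon>0$. By Eq.~\eqref{eq:N}, its $P$ tends to $P_{2l}$ as $\epsilon\to0$.

We arrive at the following conclusion. Fix $R$, $R_{\rm int}$, and the first $n+1$ effective range parameters of a system with (A) and (B). Among all such systems with the same data, the compositeness takes exactly the values
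\begin{align}
P_{2\lfloor n/2\rfloor}\leq X\leq1,
\label{eq:optimal}
\end{align}
except that the lower end point may be missing for odd $n$. Thus $P_{0}$ is the best lower bound obtainable from $a_{0}$ and $r_{e}$, and the first improvement comes from $P_{s}$. No finite set of effective range parameters excludes $X=1$. This accords with the model of Ref.~\cite{KH2}, in which it is the upper boundary with $R_{\rm typ}=R_{\rm int}$ that fails at large negative $r_{e}$.

\subsection{Upper boundary of compositeness}
\label{subsec:upper}
To establish a compact component, we need some information on the inner region. A sign condition suffices, much as in the proofs of $r_{e}>0$ for attractive potentials (see Ref.~\cite{Germani}).
\begin{itemize}
\item[(C)] The bound state wavefunction $u$ is real and continuous with $u(0)=0$, and the vertex function $F=-u''+u$ does not change sign.
\end{itemize}
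Here $F\propto\braket{r|V|\Psi}$, where $V$ is the interaction; it vanishes for $r>\xi$ and may contain delta functions. Condition (C) holds, for instance, when bare states and a separable potential act through a common form factor which is nonnegative in coordinate space.

Taking $F\geq0$, we write $u(r)=\int G(r,r')F(r')dr'$ with $G=\sinh(r_{<})e^{-r_{>}}$. For $r,r'\leq\xi$, the ratio $G(r,r')/G(\xi,r')$ equals $e^{\xi-r}$ if $r'\leq r$. If $r'>r$, it equals $e^{\xi-r'}\sinh r/\sinh r'$, which decreases with $r'$. Hence
\begin{align}
\frac{\sinh r}{\sinh\xi}\leq\frac{u(r)}{u(\xi)}\leq e^{\xi-r}\qquad(0<r\leq\xi).
\end{align}
We square, integrate, and use $u(\xi)^{2}=2P$ and Eq.~\eqref{eq:chain}. Under (A)--(C), we obtain for all $l,l'\geq0$
\begin{align}
P_{2l}\left(1+\coth\xi-\frac{\xi}{\sinh^{2}\xi}\right)\leq X\leq P_{2l'+1}\,e^{2\xi}.
\label{eq:twosided}
\end{align}

As an example, take $a_{0}=R/3$, $r_{e}=-4R$, $P_{s}=0$, and $\xi=0.1$. The band~\eqref{eq:old} is not applicable, because $R_{\rm typ}=4R$, and the estimate with $R_{\rm typ}=R_{\rm int}$ is $0.13\leq X\leq0.28$. Expanding Eq.~\eqref{eq:L}, we find $(m_{0},m_{1},m_{2})=(3.2857,0.9449,0.2745)$. Equations~\eqref{eq:P12} and \eqref{eq:twosided} then give
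\begin{align}
0.1637\leq P\leq0.1639,\qquad 0.174\leq X\leq0.201 .
\end{align}
A bare state with a pointlike coupling reproduces these parameters with $X=0.2$ and $P=0.2e^{-0.2}\simeq0.16375$, in agreement with both bands.

\subsection{Potential tails and deeper bound states}
\label{subsec:tail}
Physical interactions do not vanish at a finite radius. We therefore let the molecular channel have several partial waves $\bm{u}=(u,\dots)$, of which the first, along $\bm{e}_{1}$, is the $s$ wave. All of them are counted in $X$ and $P$. In (A), we replace $-d^{2}/dr^{2}$ by
\begin{align}
\tau=-\frac{d^{2}}{dr^{2}}+U(r).
\end{align}
The bounded real symmetric matrix $U$ includes the centrifugal barrier and vanishes at infinity. Its first column $\bm{U}$ is assumed to be $\mathcal{O}(r^{-4})$. The scattering length is defined by the zero-energy solution $\psi_{0}$ whose outer part $\bm{v}$ differs from $(a_{0}-r)\bm{e}_{1}$ by a square-integrable function. We allow finitely many bound states $\Psi_{n}$, with energies $-\kappa_{n}^{2}$ and $s$-wave components $u_{n}$, and assume $0<\alpha\leq1$. All integrals below are over $x=r-\xi>0$.

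We begin with a form of the minimum principle of Ref.~\cite{Spruch}. Let $g$ be a smooth real outer function which vanishes near $x=0$ and approaches $a_{0}-r$ exponentially, together with its derivatives. Then $\Phi=\psi_{0}-g\bm{e}_{1}$ is normalizable, and $H\Phi=-\tau(g\bm{e}_{1})$. The function $\varphi=v_{1}-g$ obeys $\varphi''=\mathcal{O}(r^{-3})$, so $\varphi'=\mathcal{O}(r^{-2})$ and $\varphi=\mathcal{O}(r^{-1})$. Using $\tau\bm{v}=0$, we have $\int\bm{v}\cdot\tau(g\bm{e}_{1})dx=\lim_{r\to\infty}(\varphi'g-\varphi g')=0$. It follows that
\begin{align}
\braket{\Phi|H|\Phi}=\int g(-g''+U_{11}g)\,dx,\qquad \braket{\Psi_{n}|\Phi}=-\int u_{n}^{*}g\,dx .
\end{align}
The second relation comes from integrating $-\kappa_{n}^{2}\braket{\Psi_{n}|\Phi}=-\int\bm{u}_{n}^{*}\cdot\tau(g\bm{e}_{1})dx$ by parts. The spectral theorem gives $H\geq-\sum_{n}\kappa_{n}^{2}\ket{\Psi_{n}}\bra{\Psi_{n}}$, and hence
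\begin{align}
\int g(g''-U_{11}g)\,dx\leq\sum_{n}\kappa_{n}^{2}\left|\int u_{n}g\,dx\right|^{2}.
\label{eq:var}
\end{align}
After an integration by parts near $x=0$, both sides are continuous under changes of $g$ there in the Sobolev norm $H^{1}$. It is thus enough that $g=0$ at $x=0$. We choose
\begin{align}
g=\alpha(1-e^{-x})-x,\qquad |g|\leq x,\qquad \int gg''dx=\frac{\alpha(2-\alpha)}{2}.
\label{eq:g}
\end{align}

Consider first a single bound state with a tail. To bound $\int ug\,dx$ without solving for $u$, we introduce
\begin{align}
\eta=-\alpha(x-1+e^{-x})-(1-\alpha)x(1-e^{-x}).
\end{align}
This function satisfies $\eta=\eta'=0$ at $x=0$, and
\begin{align}
-\eta''+\eta=g+(2-\alpha)e^{-x},\qquad 0\leq-\eta\leq\frac{(2-\alpha)x^{2}}{2}.
\end{align}
From $(\tau+1)\bm{u}=0$, we have $\int\bm{u}\cdot(\tau+1)(\eta\bm{e}_{1})dx=0$, that is,
\begin{align}
-\int ug\,dx=\int\bm{u}\cdot\left[(2-\alpha)e^{-x}\bm{e}_{1}+\eta\bm{U}\right]dx .
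\end{align}
With $U_{\pm}=\max\{\pm U_{11},0\}$, we define
\begin{align}
\lambda=\int\left(x^{2}e^{-x}U_{-}+\frac{x^{4}}{4}|\bm{U}|^{2}\right)dx,\qquad \lambda_{+}=\int x^{2}U_{+}\,dx .
\end{align}
The Cauchy--Schwarz inequality gives $|\int ug\,dx|^{2}\leq P(2-\alpha)^{2}(1/2+\lambda)$. The left side of Eq.~\eqref{eq:var} is at least $\alpha(2-\alpha)/2-\lambda_{+}$. Since $P_{0}=\alpha/(2-\alpha)$, we obtain
\begin{align}
X\geq P\geq\frac{1}{1+2\lambda}\left[P_{0}-\frac{2\lambda_{+}}{(2-\alpha)^{2}}\right].
\label{eq:tail}
\end{align}
No expansion in the strength of the tail has been made.

Consider next a pure $s$ wave with $U=0$, and additional bound states with binding energies at least $B'>B$. Put $\rho=\sqrt{B/B'}$, so that $\kappa_{n}\geq1/\rho$ for these states. The terms on the right of Eq.~\eqref{eq:var} are
\begin{align}
\frac{|u_{n}(\xi)|^{2}}{\kappa_{n}^{2}}\left(1-\frac{\alpha\kappa_{n}}{1+\kappa_{n}}\right)^{2}.
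\end{align}
The term of $\Psi$ equals $P(2-\alpha)^{2}/2$. For the deeper states, the bracket lies between $0$ and $1-\alpha/(1+\rho)$. Bessel's inequality for the normalized outer function $\sqrt{2/\rho}\,e^{-x/\rho}$ bounds their sum by
\begin{align}
\sum_{n}\frac{|u_{n}(\xi)|^{2}}{\kappa_{n}^{2}}\leq\sum_{n}\frac{4|u_{n}(\xi)|^{2}}{(\kappa_{n}+1/\rho)^{2}}\leq2\rho .
\end{align}
Therefore, independently of the number of deeper states,
\begin{align}
X\geq P\geq P_{0}-\frac{4\rho}{(2-\alpha)^{2}}\left(1-\frac{\alpha}{1+\rho}\right)^{2}.
\label{eq:deep}
\end{align}
Some condition on the other states is indispensable: a decoupled bare state at $z=-1$ has $X=0$ and leaves all scattering data unchanged.

\section{Application to physical systems}
\label{sec:apply}
We evaluate the bounds for the eight systems of Ref.~\cite{KH1}, with the same central values of $B$, $a_{0}$, $r_{e}$, and $R_{\rm int}$. As in that work, the states are treated as stable and nonrelativistic. The errors of the input are not propagated, and they are sizable for the charmed mesons. We stress that $R_{\rm int}$ now has a strict meaning, so each number is conditional on the assumed form of the interaction beyond $R_{\rm int}$.

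\begin{table}
\centering
\caption{Lower boundaries of $X$: the estimate~\eqref{eq:old} as quoted in Ref.~\cite{KH1}, the bound $P_{0}$ for an interaction vanishing beyond $R_{\rm int}$, and the bound~\eqref{eq:tail} with the tails given in the text. Lengths are in fm, and in Bohr radii for the dimer. The lattice masses are used for $R$ of the dibaryons.\label{tab:result}}
\begin{tabular}{cccccccc}\hline
bound state & $R$ & $a_{0}$ & $r_{e}$ & $R_{\rm int}$ & Ref.~\cite{KH1} & $P_{0}$ & with tail\\ \hline\hline
$d$ & 4.32 & 5.42 & 1.75 & 1.43 & 0.74 & 0.86 & 0.80\\
$X(3872)$ & 33.45 & 28.5 & $-5.34$ & 1.43 & 0.53 & 0.68 & \\
$D_{s0}^{*}(2317)$ & 1.053 & 1.3 & $-0.1$ & 0.359 & 0.81 & 0.81 & \\
$D_{s1}(2460)$ & 1.042 & 1.1 & $-0.2$ & 0.359 & 0.55 & 0.55 & \\
$N\Omega$ dibaryon & 4.54 & 5.30 & 1.26 & 0.676 & 0.80 & see text & \\
$\Omega\Omega$ dibaryon & 3.77 & 4.6 & 1.27 & 0.949 & 0.79 & 0.94 & \\
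${}^{3}_{\Lambda}$H & 14.63 & 16.8 & 2.3 & 4.32 & 0.74 & 0.74 & \\
${}^{4}$He dimer & 182.5 & 189 & 13.8 & 10.2 & 0.93 & 0.96 & 0.95\\ \hline
\end{tabular}
\end{table}

The results are listed in Tab.~\ref{tab:result}. The bound $P_{0}$ exceeds the earlier estimate for the deuteron, the $X(3872)$, the $\Omega\Omega$ dibaryon, and the dimer. For the three systems with $|r_{e}|<R_{\rm int}$, the two coincide, and Eq.~\eqref{eq:optimal} shows that nothing better follows from these data under (A) and (B). For the $D_{s1}(2460)$, as an illustration, we also have $P\leq P_{1}\simeq0.69$, and condition (C) would raise the lower bound on $X$ to $0.68$.

Two entries require care. For the $N\Omega$ dibaryon, $a_{0}-R=0.76$~fm, so Eq.~\eqref{eq:main} rules out an interaction which vanishes beyond $0.676$~fm. The earlier value $0.80$ is a valid bound if the range is at most $1.26$~fm. For the $X(3872)$, the $\chi_{c1}(1P)$ is a deeper state with $B'\simeq360$~MeV, but its effect in Eq.~\eqref{eq:deep} is below $10^{-3}$. However, the central values give $m_{1}\simeq-0.10$, so they cannot all hold under (A) and (B). The tabulated bound does not use $r_{e}$, and should be regarded as indicative.

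For the deuteron, we include the central and tensor parts of one-pion exchange beyond $R_{\rm int}=1/m_{\pi}$. With $y=r/\xi$ and $T=1+3/y+3/y^{2}$,
\begin{align}
U_{11}=-\frac{\gamma}{\xi^{2}}\frac{e^{-y}}{y},\qquad U_{21}=\sqrt{8}\,T\,U_{11},\qquad \gamma=\frac{m_{N}f^{2}}{m_{\pi}}\simeq0.51,
\end{align}
where $f^{2}=0.075$. Then $\lambda_{+}=0$ and $\lambda=\xi(\gamma I_{1}+\gamma^{2}I_{2}/4)$. With $b=1+\xi=1.331$ and the exponential integral $E_{1}(b)\simeq0.129$,
\begin{align}
I_{1}&=\int_{1}^{\infty}\frac{(y-1)^{2}}{y}e^{-y-\xi(y-1)}dy=\frac{1}{e}\left[\frac{1}{b^{2}}-\frac{1}{b}+e^{b}E_{1}(b)\right]\simeq0.111,\\
I_{2}&=\int_{1}^{\infty}\frac{(y-1)^{4}}{y^{2}}(1+8T^{2})e^{-2y}dy\leq22.3\int_{1}^{\infty}(y-1)^{2}e^{-2y}dy<0.755 .
\end{align}
In the last line we used $(1-1/y)T=1+2/y-3/y^{3}\leq1.63$. Hence $\lambda<0.036$, and the total $pn$ probability satisfies $X\geq0.858/1.072>0.80$ for any inner dynamics. Larger values, such as those of Ref.~\cite{Li}, rest on additional approximations at short distances.

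For the dimer, $R_{\rm int}$ is the van der Waals length, and the tail is $U_{11}=-\xi^{4}/r^{6}$. Replacing $e^{-x}$ by unity gives $\lambda\leq\xi(1/30+1/9240)<0.002$, and thus $X\geq0.95$.

\section{Summary}
\label{sec:summary}
We have expressed the correction terms of the weak-binding relation through a positive measure, whose moments are fixed by the effective range parameters. For a finite-range interaction with one bound state and $a_{0}>R_{\rm int}$, the correction to $a_{0}$ never exceeds $R_{\rm int}$ on the positive side. The band~\eqref{eq:optimal} is the complete set of values of $X$ allowed at each order, and its lower boundary converges geometrically to the probability outside the interaction range. An upper bound below unity needs information on the inner region, for which the sign condition (C) is sufficient. Potential tails and deeper states change the lower bound by explicit amounts. For the deuteron and the ${}^{4}$He dimer, the bounds with the tails remain stronger than the estimates of the band~\eqref{eq:old}. Unstable states and the Coulomb interaction are not covered by the present derivation.

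\begin{thebibliography}{99}
\bibitem{Belle} S.K. Choi et al. (Belle), Phys. Rev. Lett. \textbf{91}, 262001 (2003)
\bibitem{Review} T. Kinugawa, T. Hyodo, arXiv:2411.12285
\bibitem{Weinberg} S. Weinberg, Phys. Rev. \textbf{137}, B672 (1965)
\bibitem{Kamiya} Y. Kamiya, T. Hyodo, PTEP \textbf{2017}, 023D02 (2017)
\bibitem{KH1} T. Kinugawa, T. Hyodo, \textit{Estimation of compositeness with correction terms}, arXiv:2208.14000
\bibitem{KH2} T. Kinugawa, T. Hyodo, Phys. Rev. C \textbf{106}, 015205 (2022), arXiv:2205.08470
\bibitem{Li} Y. Li, F.K. Guo, J.Y. Pang, J.J. Wu, Phys. Rev. D \textbf{105}, L071502 (2022)
\bibitem{Song} J. Song, L.R. Dai, E. Oset, arXiv:2201.04414
\bibitem{Albaladejo} M. Albaladejo, J. Nieves, arXiv:2203.04864
\bibitem{Coulomb} T. Kinugawa, T. Hyodo, arXiv:2604.17813
\bibitem{Chen} G.Y. Chen, arXiv:2607.25744
\bibitem{Bruns} P.C. Bruns, arXiv:1905.09196; arXiv:2203.16909
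\bibitem{Wigner} E.P. Wigner, Ann. Math. \textbf{53}, 36 (1951); Phys. Rev. \textbf{98}, 145 (1955)
\bibitem{Lane} A.M. Lane, R.G. Thomas, Rev. Mod. Phys. \textbf{30}, 257 (1958)
\bibitem{Baker} G.A. Baker, P. Graves-Morris, \textit{Pad\'e Approximants}, 2nd edn. (Cambridge University Press, 1996), Chap.~5
\bibitem{Spruch} L. Spruch, L. Rosenberg, Phys. Rev. \textbf{116}, 1034 (1959); L. Rosenberg, L. Spruch, T.F. O'Malley, Phys. Rev. \textbf{118}, 184 (1960)
\bibitem{Causality} D.R. Phillips, T.D. Cohen, Phys. Lett. B \textbf{390}, 7 (1997); H.W. Hammer, D. Lee, Annals Phys. \textbf{325}, 2212 (2010)
\bibitem{Nagahiro} H. Nagahiro, A. Hosaka, Phys. Rev. C \textbf{90}, 065201 (2014)
\bibitem{Szego} G. Szeg\H{o}, \textit{Orthogonal Polynomials}, 4th edn. (American Mathematical Society, 1975), Sec.~3.4
\bibitem{Germani} D. Germani, arXiv:2605.18207
\end{thebibliography}

\end{document}
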